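\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[The strong fractional Gaussian isoperimetric inequality]
{The strong fractional Gaussian isoperimetric inequality and its best constant for small volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
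\keywords{Fractional perimeters, Ornstein--Uhlenbeck semigroup, stability inequalities, best constants}
\subjclass[2020]{35R11, 49Q20, 60E15}

\begin{document}
\begin{abstract}
We prove that the fractional Gaussian isoperimetric deficit of a set is equivalent to a nonlocal excess. The constants are dimension free, and they have the optimal order in both the fractional parameter and the volume. Below an absolute volume threshold we determine the best constant exactly, in every dimension and for every fractional order. It is attained only by complements of symmetric slabs.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Halfspaces minimize the Gaussian perimeter at fixed Gaussian volume \cite{Bo1,SuT}. The stability of this fact was studied in \cite{CFMP,MN,El}. Barchiesi, Brancolini and Julin \cite{BBJ} proved it in a strong, dimension free form: the deficit controls the \emph{excess}, that is, the $L^2$ oscillation of the normal to the boundary. Barchiesi and Julin \cite{BJ} then found the best constant for volumes close to $0$ or $1$. In Euclidean space the strong form is due to Fusco and Julin \cite{FJ}. For Euclidean fractional perimeters, see \cite{FFMMM} for the quadratic inequality and \cite{CMR} for a strong version.

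The fractional Gaussian perimeter $P_s$, $0<s<1$, was introduced by Novaga, Pallara and Sire \cite{NPS}, who showed that halfspaces are again minimizers. Carbotti, Cito, La Manna and Pallara \cite{CCLP} proved that
\begin{equation}\label{old}
D_s(E):=P_s(E)-P_s(H)\ge C_{s,m}\,\mathcal A_\gamma(E)^{2/s}.
\end{equation}
Here $H$ is a halfspace with $\gamma(H)=\gamma(E)=m$, and $\mathcal A_\gamma(E)=\min_H\gamma(E\triangle H)/m$ is the Fraenkel asymmetry. They conjectured that the right exponent is $2$, and they left open the behaviour of the constant in $s$ and the infinite dimensional case.

Since $P_s$ is an average of noise sensitivities, stability results for Borell's noise inequality \cite{Bo2} bear on \eqref{old}. Eldan \cite{El} obtained the exponent $2$ up to a logarithm. Heilman \cite{He} removed the logarithm for sets whose barycenter stays away from the origin. Lu \cite[Theorem 15.1]{Lu} proved a quadratic estimate for small sets at a fixed correlation. Our aim goes beyond the exponent. We replace the asymmetry with a quantity that bounds the deficit from both sides, and we look for the best constant.

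Let $(X,X_t)$ be a pair of standard Gaussian vectors in $\R^N$ with correlation $e^{-t}$, and set
\[
d\nu(t)=(1-s)\,t^{-1-s/2}\,dt,\qquad \mathsf K_s=\int_0^\infty \mathrm{Law}(X,X_t)\,d\nu(t).
\]
Up to a factor depending only on $s$, which is irrelevant for our statements, the perimeter of \cite{NPS,CCLP} is $P_s(E)=\mathsf K_s(E\times E^c)$. We define the \emph{fractional Gaussian excess} by
\[
\cE_s(E):=2\min_{|\omega|=1}\mathsf K_s\big(\{(x,y)\in E\times E^c:\ x\cdot\omega<y\cdot\omega\}\big).
\]
It measures the pairs which cross the boundary of $E$ in the wrong direction, and it vanishes only on halfspaces. Both $D_s$ and $\cE_s$ are unchanged when $E$ is replaced by $E^c$, so we assume $m\le1/2$. We denote by $S$ any set $\{|x\cdot\omega|>a\}$, $|\omega|=1$, of Gaussian measure $m$. Our main result is the following.

\begin{mtheorem}
There are absolute constants $c,m_0>0$ with the following properties. Let $N\ge1$, $s\in(0,1)$, and let $E\subset\R^N$ satisfy $\gamma(E)=m\in(0,1/2]$ and $P_s(E)<\infty$.
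\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{main1}
\frac{c\,s}{\log(1/m)}\,\cE_s(E)\le D_s(E)\le \cE_s(E).
\end{equation}
For every $N$, $s$ and $m$, the constant on the left is optimal up to an absolute factor, and the constant $1$ on the right is optimal.
\item[(ii)] If $m\le m_0$, then
\begin{equation}\label{main2}
D_s(E)\ge\Big(1-\frac{P_s(H)}{P_s(S)}\Big)\cE_s(E),
\end{equation}
with equality if and only if $E$ is a halfspace or a set of the form $S$. As $m\to0$, the constant in \eqref{main2} is asymptotic to $\frac{s\log2}{2\log(1/m)}$, uniformly in $s$.
\end{enumerate}
\end{mtheorem}

Parts (i) and (ii) are the fractional counterparts of the theorems of \cite{BBJ} and \cite{BJ}. The proof also gives \eqref{old} with the conjectured exponent (Corollary \ref{cor}), and both inequalities extend to Wiener space. Some restriction on the volume is necessary in (ii); see Section \ref{sec:rem}.

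The proofs in \cite{BBJ,BJ,He} rely on second variations. Ours uses neither these nor the extension problem. We condition on a Gaussian component common to $X$ and $X_t$, an idea taken from Eldan \cite{El} and related to the semigroup method of \cite{MN}. For (ii) we use the F\"ollmer drift \cite{Fo}. That step is inspired by Eldan, Lehec and Shenfeld \cite{ELS}, who related the logarithmic Sobolev deficit to the entropy of Gaussian mixtures.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:exc} relates the excess to the deficit and computes the perimeters of $H$ and $S$. Section \ref{sec:fix} contains the basic estimate, at a fixed time $t$. In Section \ref{sec:conc} we show that a small set which competes with $S$ splits into two opposite pieces of almost equal volume. The Main Theorem is proved in Section \ref{sec:proof}, and Section \ref{sec:rem} contains remarks and open problems.

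\section{Preliminary Results}\label{sec:pre}

The letters $c,C$ denote positive absolute constants, and $A\asymp B$ means $cB\le A\le CB$. Sets are measurable and are identified up to null sets. Norms and scalar products of functions refer to the standard Gaussian measure $\gamma$. On the line we call this measure $\gamma_1$; its density is $\varphi$ and its distribution function is $\Phi$. We put
\[
r(x)=-\Phi^{-1}(x),\qquad I(x)=\varphi(r(x)),\qquad H_{\omega,m}=\{x\in\R^N: x\cdot\omega>r(m)\}.
\]
The function $I$ is concave on $[0,1]$. When $m\le1/2$ is fixed we abbreviate
\[
r=r(m),\qquad I=I(m),\qquad R=\sqrt{2\log(1/m)}.
\]
Then $R\ge1$, $0\le r\le R\le C(1+r)$ and $I\asymp mR$. As $m\to0$ we have $r\sim R$ and $I\sim mr$.

Let $T_\rho f(x)=\int f(\rho x+\sqrt{1-\rho^2}\,y)\,d\gamma(y)$. This operator multiplies Hermite polynomials of degree $k$ by $\rho^k$. On the line its kernel with respect to $\gamma_1$ is the symmetric function
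\begin{equation}\label{mehler}
k_\rho(x,y)=(1-\rho^2)^{-1/2}\exp\Big(\frac{y^2}2-\frac{(y-\rho x)^2}{2(1-\rho^2)}\Big).
\end{equation}
We use three classical results.
\begin{itemize}
\item \emph{Borell's inequality} \cite{Bo2}. For $0\le\rho<1$, halfspaces maximize $\langle\chi_A,T_\rho\chi_A\rangle$ among sets $A$ of given measure.
\item \emph{Hypercontractivity} \cite{Ne}. If $1<p\le q$ and $\rho^2\le\frac{p-1}{q-1}$, then $\|T_\rho f\|_q\le\|f\|_p$.
\item \emph{The logarithmic Sobolev inequality} \cite{Gr}. For a probability density $\psi$, the entropy $\Ent\psi=\int\psi\log\psi\,d\gamma$ satisfies $\Ent\psi\le\frac12\int|\nabla\log\psi|^2\psi\,d\gamma$ and $\Ent T_\rho\psi\le\rho^2\Ent\psi$.
\end{itemize}

The barycenter $b(A)=\int_Ax\,d\gamma$ satisfies
\begin{equation}\label{bar}
|b(A)|\le I(\gamma(A))\le\gamma(A)\sqrt{2\log(1/\gamma(A))}.
\end{equation}
For $\gamma(E)=m$ and $0<\ell\le\infty$ we set
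\[
d_\ell(E,\omega)=\int_{E\triangle H_{\omega,m}}\min\{|x\cdot\omega-r|,\ell\}\,d\gamma .
\]
Note that $d_\infty(E,\omega)=I-b(E)\cdot\omega$. We write $x=(x_1,x')$ and $\bar f(x')=\int f(x_1,x')\,d\gamma_1(x_1)$.

\begin{lemma}\label{fibre}
Let $Z\subset\R$ satisfy $\gamma_1(Z)\le A$ and $\varphi\le A$ on $Z$. If $V\subset\{x_1\in Z\}$ and $z\in\R$, then
\[
\|\overline{\chi_V}\|_2^2\le9A\int_V\min\{1,|x_1-z|\}\,d\gamma .
\]
\end{lemma}
\begin{proof}
Fix $x'$ and let $q=\int\chi_V\min\{1,|x_1-z|\}\,d\gamma_1\le A$. For $0<\eta\le1$ we have $\overline{\chi_V}(x')\le2\eta A+q/\eta$. Take $\eta=\sqrt{q/A}$, square, and integrate in $x'$.
\end{proof}

\begin{lemma}\label{symdiff}
Let $\gamma(E)=m\le1/2$, $V=E\triangle H_{\omega,m}$ and $d=d_1(E,\omega)$. For every unit vector $\xi$,
\[
\gamma(V)^2\le CId,\qquad \int_V|x\cdot\xi|\,d\gamma\le CR^2\sqrt{md}.
\]
\end{lemma}
\begin{proof}
Let $\omega=e_1$. The first bound is Lemma \ref{fibre} applied to $H_{\omega,m}\setminus E$, which has measure $\gamma(V)/2$.

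For the second, let $V_0=V\cap\{|x_1-r|\le1/R\}$ and $V_1=V\setminus V_0$. On $V_0$ we have $|x\cdot\xi|\le2R+|x'\cdot\xi'|$. So $V_0$ contributes at most $CR\|\overline{\chi_{V_0}}\|_2\le CR\sqrt{Id}$. Next, $z:=\gamma(V_1)\le\min\{Rd,2m\}$. By \eqref{bar}, $V_1$ contributes at most $Cz\sqrt{\log(e/z)}\le CR\sqrt{mz}$.
\end{proof}

\section{The semigroup and the fractional Gaussian excess}\label{sec:exc}

Given $t>0$, we always write $\rho=e^{-t}$ and $\tau=\sqrt{(1-\rho)/(1+\rho)}$. Thus $\tau\asymp\min\{1,\sqrt t\}$, and $\tau\sim\sqrt{t/2}$ as $t\to0$. Let
\[
\cN_t(E)=\mathbb P(X\in E,\ X_t\notin E)=\langle\chi_E,\chi_E-T_\rho\chi_E\rangle .
\]
By the spectral theorem, $P_s(E)=\int\cN_t(E)\,d\nu$ is a multiple of $\|(-\Delta_\gamma)^{s/4}\chi_E\|_2^2$. It is therefore a multiple of the extension energy used in \cite{NPS} and \cite[Section 3]{CCLP}; see \cite{StT}. We define
\[
G_\tau(x)=2\Phi(\tau x)-1,\qquad F_\tau(m)=\int_{r(m)}^\infty G_\tau\,d\gamma_1,\qquad G=\int G_\tau\,d\nu,\qquad J=\int F_\tau\,d\nu .
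\]
The function $G$ is odd, strictly increasing, and concave on $[0,\infty)$. For $\gamma(E)=m$ we put $J=J(m)$ and
\[
\Pi(E)=\max_{|\omega|=1}\int_EG(x\cdot\omega)\,d\gamma\ge0,
\]
\[
\beta(E,\omega)=J-\int_EG(x\cdot\omega)\,d\gamma=\int_{E\triangle H_{\omega,m}}|G(x\cdot\omega)-G(r)|\,d\gamma .
\]
In particular $\Pi(E)\le J$, with equality only for halfspaces. The next lemma uses the nonlocal calibration $\sgn((x-y)\cdot\omega)$ of \cite{Ca,Pa}.

\begin{lemma}\label{excess}
We have $\cN_t(H)=F_\tau(m)$ and $P_s(H)=J$. Moreover
\[
\cE_s(E)=P_s(E)-\Pi(E)=D_s(E)+\min_{|\omega|=1}\beta(E,\omega).
\]
\end{lemma}
\begin{proof}
Let $A_\pm=\mathbb P(X\in E,\ X_t\notin E,\ \pm(X-X_t)\cdot\omega>0)$, so that $A_++A_-=\cN_t(E)$. The pair $(X,X_t)$ is exchangeable, hence
\[
A_+-A_-=\E\big[\chi_E(X)\sgn((X-X_t)\cdot\omega)\big]=\int_EG_\tau(x\cdot\omega)\,d\gamma .
\]
For $E=H_{\omega,m}$ we have $A_-=0$. Integrating in $\nu$ gives all the claims.
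\end{proof}

\begin{lemma}\label{F}
Let $0<\tau<1$, $F=F_\tau$ and $m\le1/2$.
\begin{enumerate}
\item[(a)] $F'(x)=G_\tau(r(x))$, $\ F''(x)=-\dfrac{2\tau\varphi(\tau r(x))}{I(x)}$, and $\dfrac{F'''(x)}{F''(x)}=-(1-\tau^2)\dfrac{r(x)}{I(x)}$.
\item[(b)] $0\le F(y)+F'(y)(x-y)-F(x)\le\tau(x-y)^2/I(y)$ for $x\in[0,1]$ and $y\in(0,1)$.
\item[(c)] $F''(mz)/F''(m)\le1/z$ for $0<z\le1$. As $m,\tau\to0$, this ratio tends to $1/z$ locally uniformly in $z>0$.
\item[(d)] $F(m)\asymp m\min\{1,\tau R\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a computation. Part (b) follows from Taylor's formula, since $|F''|\le\tau/I(\cdot)$ and $I(y+\theta(x-y))\ge(1-\theta)I(y)$. For (c), note that $x/I(x)$ and $\varphi(\tau r(x))$ increase on $(0,1/2]$, and that $xr(x)/I(x)\to1$ as $x\to0$. For (d), use $G_\tau(x)\asymp\min\{1,\tau x\}$ for $x\ge0$, together with $I\le CmR$ and $r(m/2)\ge cR$.
\end{proof}

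\begin{lemma}\label{cond}
Let $0<u<\rho$, $\hat\tau^2=\frac{1-\rho}{1+\rho-2u}$, $M=T_{\sqrt u}\chi_E$ and $M_H=T_{\sqrt u}\chi_H$. Then
\[
\cN_t(E)-F_\tau(m)\ge\int\big(F_{\hat\tau}(M)-F_{\hat\tau}(M_H)\big)\,d\gamma .
\]
\end{lemma}
\begin{proof}
Write $(X,X_t)=\sqrt u\,(Y,Y)+\sqrt{1-u}\,(X',X'')$, where $(X',X'')$ has correlation $\frac{\rho-u}{1-u}$ and is independent of the standard Gaussian vector $Y$. Given $Y$, apply Borell's inequality to the set $(E-\sqrt uY)/\sqrt{1-u}$, whose measure is $M(Y)$. This gives $\cN_t(E)\ge\int F_{\hat\tau}(M)\,d\gamma$, with equality for halfspaces.
\end{proof}

We write $P^1$, $D^1$ and $J^1$ for $P_s$, $D_s$ and $J$ with the integration restricted to $0<t<1$. By Borell's inequality, $0\le D^1\le D_s$. We also set
\[
\cL(f,g)=\int_0^1\langle f,T_\rho g\rangle\,d\nu ,
\]
identifying sets with their indicators. For disjoint sets,
\begin{equation}\label{split}
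P^1(A)+P^1(A')=P^1(A\cup A')+2\cL(A,A').
\end{equation}
If $m$ is small and $r'\ge r$, then
\begin{equation}\label{U}
U(x):=\int_0^1T_\rho\chi_{(-\infty,-r')}(x)\,d\nu\quad\text{satisfies}\quad |U|+|U'|\le e^{-cR^2}\ \text{ on }[-r/2,\infty).
\end{equation}
Indeed, the integrand is $\Phi(-(r'+\rho x)/\sqrt{1-\rho^2})$, and $r'+\rho x\ge r/2$.

The natural unit for the deficit is
\[
\sigma:=\int_0^1m^2|F_\tau''(m)|\,d\nu=\frac{m^2}{I}\int_0^1G_\tau'(r)\,d\nu .
\]

\begin{lemma}\label{size}
For $m\le1/2$ we have $J\asymp mR^s/s$, $\ \sigma\asymp mR^{s-2}$ and $D_s(S)\le C\sigma$. For $K\ge1$, the times $t>K/R^2$ contribute at most $Ce^{-cK}\sigma$ to $\sigma$. As $m\to0$, uniformly in $s\in(0,1)$,
\[
J\sim mG(r),\qquad \sigma\sim sJ/r^2,\qquad D_s(S)\sim\sigma\log2 .
\]
\end{lemma}
\begin{proof}
The size of $J$ follows from Lemma \ref{F}(d). For $t\le1$ we have $G_\tau'(r)\le C\sqrt t\,e^{-ctR^2}$, and for $t\le R^{-2}$ we have $G_\tau'(r)\ge c\sqrt t$. This gives the size of $\sigma$ and the tail bound.

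By concavity, $mG(r)\le J\le G(r)I/r$, so $J\sim mG(r)$. The function $\widetilde G=\int G_{\sqrt{t/2}}\,d\nu$ is homogeneous of degree $s$. Since $G_\tau(r)/G_{\sqrt{t/2}}(r)\to1$ uniformly in $t$, we have $G(r)\sim\widetilde G(r)$. By the tail bound, $\sigma\sim\frac mr\widetilde G'(r)=\frac{ms}{r^2}\widetilde G(r)$.

Let $S_\pm$ be the two halfspaces which form $S$. By \eqref{split} and Taylor's formula,
\[
D^1(S)=\int_0^1 m^2\Big(\int_0^1\min\{z,1-z\}\,|F_\tau''(mz)|\,dz\Big)d\nu-2\cL(S_+,S_-).
\]
By Lemma \ref{F}(c) and the tail bound, the first term is at most $\sigma\log2$ and is asymptotic to it. By \eqref{U}, the second is $o(\sigma)$. Finally, for $t\ge1$ hypercontractivity gives
\[
0\le\cN_t(S)-F_\tau(m)\le\langle\chi_H,T_\rho\chi_H\rangle-m^2\le e^{1-t}\langle\chi_H,T_{1/e}\chi_H\rangle\le e^{1-t}m^{7/5}.
\]
Hence $0\le D_s(S)-D^1(S)\le m^{7/5}$.
\end{proof}

\section{Estimates on the deficit at a fixed time}\label{sec:fix}

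In this section $\gamma(E)=m\le1/2$, the set $E$ is not a halfspace, and coordinates are chosen so that $b(E)=|b(E)|e_1$. We put $H=H_{e_1,m}$, $v=\chi_E-\chi_H$, $y=x_1-r$, $d_\ell=d_\ell(E,e_1)$, and
\begin{equation}\label{eps}
\eps=\frac{d_R}{I}\le1-\frac{|b(E)|}{I},\qquad \Lambda=\min\{R^2,\log(e/\eps)\}\ge1 .
\end{equation}
We expand the right-hand side of Lemma \ref{cond} around $M_H$. The linear term is positive and of order $u$. The next lemma shows that the quadratic term is smaller, because the choice of $e_1$ removes the rotations.

\begin{lemma}\label{quad}
Let $0<a\le1/200$ and $u=a\Lambda/R^2$. There is a constant $C_a$, depending only on $a$, such that
\[
\mathcal B:=\int\frac{(T_{\sqrt u}v)^2}{I(M_H)}\,d\gamma\le\big(Ca+C_a\sqrt\eps\big)\,u\,d_R .
\]
\end{lemma}
\begin{proof}
We repeatedly use the bounds
\begin{equation}\label{u}
a/R^2\le u\le a,\qquad \max\{e^{uR^2},\eps^{-u}\}\le(e/\eps)^a,\qquad uR\le\sqrt u\,e^{uR^2}.
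\end{equation}
Let $T'$ be $T_{\sqrt u}$ acting on $x'$. Put $q(x_1)=\int|v(x_1,x')|\,d\gamma(x')$ and $w=\min\{|y|,R\}$, so that $\int wq\,d\gamma_1=\eps I$. By hypercontractivity, $\|T'v(x_1,\cdot)\|_2\le q^{1/(1+u)}$.

Let $k(z_1)=k_{\sqrt u}(r,z_1)$, and substitute $z_1=\sqrt u\,r+\sqrt{1-u}\,\zeta$. By \eqref{mehler}, $\zeta$ is a standard Gaussian variable under $k\,d\gamma_1$, and
\[
I(M_H(z))=\sqrt{1-u}\;I\,k(z_1),\qquad k_{\sqrt u}(x_1,z_1)=k(z_1)\,e^{\alpha\zeta-\alpha^2/2},\qquad \alpha=y\sqrt{\tfrac u{1-u}} .
\]
The function $e^{\alpha\zeta-\alpha^2/2}-1$ has squared norm $e^{\alpha^2}-1$. Minkowski's inequality therefore gives
\begin{equation}\label{mink}
\big(\sqrt{1-u}\;I\mathcal B\big)^{1/2}\le\|T'\bar v\|_2+\int(e^{\alpha^2}-1)^{1/2}q^{1/(1+u)}\,d\gamma_1 .
\end{equation}

\emph{The second term.} Since $1/R\le\sqrt{u/a}$, we have
\[
(e^{\alpha^2}-1)^{1/2}\le2\sqrt u\,|y|e^{uy^2}\le C_a\sqrt u\,we^{2uy^2}.
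\]
Also $q^{1/(1+u)}\le q^{1-16u}$. By H\"older's inequality, the second term is at most
\[
C_a\sqrt u\,(\eps I)^{1-16u}\Big(\int we^{y^2/8}d\gamma_1\Big)^{16u}\le C_a\sqrt u\,\eps I\Big(\frac{CRe^{R^2/4}}{\eps I}\Big)^{16u}.
\]
As $R/I\le Ce^{R^2/2}$, by \eqref{u} this is at most $C_a\sqrt u\,\eps I(e/\eps)^{28a}\le C_a\sqrt u\,I\eps^{3/4}$.

\emph{The first term.} The function $\bar v$ is orthogonal to affine functions of $x'$. So it suffices to bound $\int v\,\psi(x')\,d\gamma$ for $\psi=T'\psi_0$, where $\|\psi_0\|_2=1$ and $\psi_0$ is orthogonal to affine functions. By hypercontractivity,
\begin{equation}\label{mom}
\|\psi\|_p\le\|T_{\sqrt{u(p-1)}}\,\psi_0\|_2\le up\qquad\text{for }2\le p\le1/u .
\end{equation}
Let $\ell=\min\{R,1/(4uR)\}$. The part of $E\triangle H$ where $|y|>\ell$ has measure at most $\eps I/\ell\le C_auR\eps I$. By \eqref{mom} with $p=1/u$, and since $uRI\ge cam$, it contributes at most
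\[
(C_auR\eps I)^{1-u}\le C_auR\eps I\,(\eps m)^{-u}\le C_a\sqrt u\,I\eps^{3/4}.
\]
On $\{|y|\le\ell\}$ we use $|v\psi|\le\mu|v||y|+(|\psi|-\mu|y|)_+$, with $\mu=4euR+u\eps^{-1/2}$. Since $\varphi(r+y)\le Ie^{R|y|}$, this region contributes at most
\[
\mu\eps I+\frac I\mu\int\psi^2e^{\Xi}\,d\gamma,\qquad \Xi=\min\Big\{\frac{|\psi|}{4eu},\frac1{4u}\Big\}.
\]
For $\frac12\le z\le\frac1{4u}$, Markov's inequality and \eqref{mom} with $p=4z$ give $\gamma(\Xi>z)\le e^{-4z}$. Hence $\|e^\Xi\|_2\le C$, and $\int\psi^2e^\Xi d\gamma\le C\|\psi\|_4^2\le Cu^2$. The contribution is thus at most
\[
CuR\eps I+CuI\sqrt\eps\le C\sqrt u\,I\big(\eps^{3/4}+\sqrt{a\eps}\big).
\]
Inserting these bounds in \eqref{mink} and squaring proves the lemma.
\end{proof}

\begin{proposition}\label{fixed}
For $0<t\le t_0:=1/(2R^2)$ we have
\[
\cN_t(E)-F_\tau(m)\ge c\,\frac{\Lambda}{R^2}\,\tau\,d_{1/\tau}.
\]
\end{proposition}
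\begin{proof}
Here $\tau\le1/(2R)$ and $\rho\ge1/2$. We apply Lemma \ref{cond} with some $u\le1/4$, so that $\tau\le\hat\tau\le\sqrt{3/2}\,\tau$. Write $F=F_{\hat\tau}$. The absolute constant $\eps_0$ is fixed in the first case.

\emph{Case 1: $\eps<\eps_0$.} Take $u$ as in Lemma \ref{quad}. By Lemma \ref{F}(b),
\[
\cN_t(E)-F_\tau(m)\ge\langle v,T_{\sqrt u}[F'(M_H)]\rangle-2\tau\mathcal B .
\]
We have $F'(M_H(z))=G_{\hat\tau}\big((r-\sqrt u\,z_1)/\sqrt{1-u}\big)$. A Gaussian integration gives
\[
T_{\sqrt u}[F'(M_H)](x)=G_{\tilde\tau}(r-ux_1),\qquad \tilde\tau=\frac{\hat\tau}{\sqrt{(1-u)(1+u\hat\tau^2)}}\in[\tau/2,2\tau].
\]
This function decreases in $x_1$. Moreover $\int v\,d\gamma=0$, $vy\le0$ and $\tilde\tau r\le1$. So the linear term equals
\[
\int|v|\,\big|G_{\tilde\tau}(r-ux_1)-G_{\tilde\tau}(r-ur)\big|\,d\gamma\ge c\int|v|\min\{1,u\tau|y|\}\,d\gamma\ge c\,u\tau\,d_{1/\tau}.
\]
Since $d_R\le d_{1/\tau}$, Lemma \ref{quad} gives the claim once we fix first $a$ and then $\eps_0$ small enough.

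\emph{Case 2: $\eps\ge\eps_0$.} Take $u=\lambda/R^2$ with $\lambda\le1/4$. We have $|F''(m)|\asymp\tau/I$, and for all $x\in[0,1]$
\[
\big|F(x)-F(m)-F'(m)(x-m)-\tfrac12F''(m)(x-m)^2\big|\le C|F''(m)|\,|x-m|^3/m .
\]
For $|x-m|\le m/2$ this follows from Lemma \ref{F}(a), since $|r(x)|/I(x)\le2/m$ there. Otherwise it follows from Lemma \ref{F}(b).

By hypercontractivity, $\|T_{1/R}\chi_E\|_2\le m^{1/(1+R^{-2})}\le Cm$. Therefore
\[
\|M-m\|_3\le\|T_{\sqrt{2u}}(\chi_E-m)\|_2\le C\sqrt\lambda\,m,\qquad \Var M\le u|b(E)|^2+C\lambda^2m^2 .
\]
The first bound also holds for $M_H$, and $\Var M_H\ge uI^2$. By \eqref{eps}, $I^2-|b(E)|^2\ge\eps_0I^2$. Lemma \ref{cond} then gives
\[
\cN_t(E)-F_\tau(m)\ge|F''(m)|\,m^2\big(c\eps_0\lambda-C\lambda^{3/2}\big)\ge c\,\tau I/R^2
\]
for a small absolute $\lambda$. This suffices, because $d_{1/\tau}\le I$ and $\Lambda\le\log(e/\eps_0)$.
\end{proof}

\begin{proposition}\label{integrated}
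We have $D^1(E)\ge c\Lambda R^{-2}\big(s\,\beta(E,e_1)+R^{s-1}d_R\big)$.
\end{proposition}
\begin{proof}
Let $\mathcal T=\int_0^{t_0}\tau d_{1/\tau}\,d\nu$. Then $\mathcal T\ge cR^{s-1}d_R$. By Proposition \ref{fixed} and Borell's inequality, $D^1(E)\ge c\Lambda R^{-2}\mathcal T$.

The difference $|G_\tau(x_1)-G_\tau(r)|$ is at most $2\tau\min\{|y|,1/\tau\}$. It is also at most $C\min\{|y|,R\}/R$, because $|G_\tau|\le1$ and $G_\tau'(x)\le C/(1+|x|)$. Use the first bound for $t\le t_0$ and the second for $t>t_0$. Since $\nu((t_0,\infty))\le CR^s/s$, we get
\[
\beta(E,e_1)\le2\mathcal T+CR^{s-1}d_R/s\le C\mathcal T/s .\qedhere
\]
\end{proof}

\section{Concentration of sets of small volume}\label{sec:conc}

Let $\kappa=D_s(S)/J$. By Lemma \ref{size}, $\kappa\sim s\log2/r^2$ as $m\to0$. By Lemma \ref{excess}, inequality \eqref{main2} is equivalent to $P_s(E)+\kappa\Pi(E)\ge P_s(S)$.

We consider sequences $N_n\ge1$, $s_n\in(0,1)$, $m_n\to0$, and sets $E_n\subset\R^{N_n}$ of measure $m_n$, which are not halfspaces and satisfy
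\begin{equation}\label{bad}
P_s(E)+\kappa\Pi(E)\le P_s(S),\qquad\text{that is,}\qquad D_s(E)\le\kappa\,(J-\Pi(E)).
\end{equation}
We drop the index $n$ and pass to subsequences freely.

Let $(W_u)_{0\le u\le1}$ be a Brownian motion conditioned on $W_1\in E$. In this section $\Q$ and $\E$ refer to its law. For a unit vector $\omega$, put $\xi_\omega=W_1\cdot\omega/r$. For any sequence of unit vectors,
\begin{equation}\label{ui}
\E(|\xi_\omega|-1)_+\le2\big(I/(mr)-1\big)\to0 .
\end{equation}
If $\omega^\perp$ is a unit vector orthogonal to $\omega$ and $0<\eta<\eta'^2/2<1$, then
\[
\Q(\xi_\omega>1-\eta,\ |\xi_{\omega^\perp}|>\eta')\le2m^{-1}e^{-((1-\eta)^2+\eta'^2)r^2/2}\to0 .
\]
Consequently, for any sequence of events $A$ and any unit vectors $\omega,\omega'$,
\begin{equation}\label{rigid}
\xi_\omega\to1\text{ in probability on }A\quad\Longrightarrow\quad\xi_{\omega'}-\omega\cdot\omega'\to0\text{ in probability on }A .
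\end{equation}

\begin{proposition}\label{two}
Along a subsequence, there are unit vectors $\omega$ such that the law of $\xi_\omega$ converges to the uniform measure on $\{-1,1\}$.
\end{proposition}
\begin{proof}
We may assume that $D_s(E)/\sigma\to\delta$ and $\Pi(E)/J\to\varpi\ge0$. By \eqref{bad} and Lemma \ref{size},
\begin{equation}\label{delta}
\delta\le(1-\varpi)\log2 .
\end{equation}
Let $\psi_u=T_{\sqrt u}\chi_E/m$, which is the density of $W_u/\sqrt u$, and let $h(u)=\Ent\psi_u$.

\emph{Step 1: the deficit bounds a loss of entropy.} We claim that, for fixed $\lambda>0$,
\begin{equation}\label{ent}
\lambda/2-\delta-o(1)\le h(\lambda/r^2)\le\lambda/2+o(1).
\end{equation}
Let $u=\lambda/r^2$. The upper bound follows from $h(u)\le u\log(1/m)$.

For the lower bound, hypercontractivity shows that $\psi_u$ is bounded in every $L^p$, $p<\infty$. So is the corresponding density $\psi_u^H$ of a halfspace. The latter converges pointwise to $e^{\sqrt\lambda z_1-\lambda/2}$, hence its entropy tends to $\lambda/2$. Fix $K\ge1$, let $t\le K/R^2$, and put $F=F_{\hat\tau}$. By Lemma \ref{F}(b) and (c), the function
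\[
\Theta(\psi)=\frac{F(m)+F'(m)m(\psi-1)-F(m\psi)}{m^2|F''(m)|}=\int_1^\psi(\psi-z)\frac{F''(mz)}{F''(m)}\,dz
\]
is bounded by $C_K(\psi-1)^2$. It converges to $\psi\log\psi-\psi+1$, uniformly in $t$ and on bounded subsets of $[0,\infty)$. Also $F''(m)/F_\tau''(m)\to1$. So Lemma \ref{cond} gives, uniformly for $t\le K/R^2$,
\[
\cN_t(E)-F_\tau(m)\ge m^2|F_\tau''(m)|\,\big(\lambda/2-h(u)-o(1)\big).
\]
Integrate in $\nu$, use Borell's inequality for $t>K/R^2$, and let $n\to\infty$ and then $K\to\infty$. By Lemma \ref{size} we obtain \eqref{ent}.

\emph{Step 2: two increments share little information.} Let
\[
Y=W_u/\sqrt u,\qquad Y'=(W_{2u}-W_u)/\sqrt u .
\]
Their joint density with respect to $\gamma\otimes\gamma$ is $\psi_{2u}((y+y')/\sqrt2)$. Hence they are exchangeable, and their mutual information is $\mathsf I(Y;Y')=h(2u)-2h(u)$.

We may assume that $\Delta_k=2^{k-1}-\lim_nh(2^k/r^2)$ exists for every $k\in\mathbb N$. By \eqref{ent}, $0\le\Delta_k\le\delta$. Along indices which realize $\liminf_k\Delta_k$ we have $\limsup(2\Delta_k-\Delta_{k+1})\le\delta$. Let $\lambda=2^k$ tend to infinity along these indices, slowly enough with $n$. Then $u=\lambda/r^2$ satisfies
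\begin{equation}\label{choice}
u\to0,\qquad\lambda\to\infty,\qquad h(u)\ge(1-o(1))\lambda/2,\qquad \mathsf I(Y;Y')\le\delta+o(1).
\end{equation}

\emph{Step 3: the two increments determine the same drift.} Let $\alpha_u=\E[W_1-W_u\,|\,W_u]/(1-u)$ be the F\"ollmer drift. It equals $\nabla\log\Gamma_u(W_u)$, where $\Gamma_u(x)=\gamma((E-x)/\sqrt{1-u})$. It is a $\Q$-martingale, because $\nabla\Gamma_u(W_u)$ is a martingale for the unconditioned motion. We have $\alpha_u=a(Y)$, with $a=u^{-1/2}\nabla\log\psi_u$.

By the logarithmic Sobolev inequality and \eqref{choice}, $\E|\alpha_u|^2\ge2h(u)/u\ge(1-o(1))r^2$. By \eqref{bar},
\[
(1-u)|\alpha_u|^2\le R^2-2\log\psi_u(Y),\qquad\text{and}\qquad\E(\log\psi_u(Y))_-\le1/e .
\]
The same holds at time $2u$. Therefore $|\alpha_u|^2/r^2\to1$ in $L^1$, and
\[
\E|\alpha_{2u}-a(Y)|^2=\E|\alpha_{2u}|^2-\E|\alpha_u|^2=o(r^2).
\]
Since $\alpha_{2u}$ is a function of $Y+Y'$, we may replace $Y$ by $Y'$ on the left. So there are numbers $\eta\to0$ such that the event
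\[
\big\{|a(Y)-a(Y')|\le\eta r,\ \big||a(Y')|-r\big|\le\eta r\big\}
\]
has probability $q\to1$.

Let $q'$ be the probability of this event when $Y$ and $Y'$ are made independent. Let $\mathsf H(p)=-p\log p-(1-p)\log(1-p)$. By data processing, $\mathsf I(Y;Y')\ge q\log(1/q')-\mathsf H(q)$. Define $\pi(z)=\Q(|a(Y)-z|\le\eta r)$ if $||z|-r|\le\eta r$, and $\pi(z)=0$ otherwise. We have proved that
\begin{equation}\label{coll}
\E\,\pi(a(Y))=q'\ge e^{-\delta}-o(1).
\end{equation}

\emph{Step 4: atoms.} Let $\omega$ be any sequence of unit vectors. By \eqref{ui} we may assume that $\xi_\omega$ converges in law to a variable $\xi\in[-1,1]$. Let $p$ be the probability that $\xi=1$. We claim that
\begin{equation}\label{atoms}
\mathsf H(p)\le\delta,\qquad\varpi\ge2p-1,\qquad \xi_\omega\to1\text{ in probability on }A_\omega:=\{|a(Y)-r\omega|\le3\eta r\}.
\end{equation}
Given $W_1$, the process $W$ is a Brownian bridge. So $Y\cdot\omega/\sqrt\lambda$ and $Y'\cdot\omega/\sqrt\lambda$ both differ from $\xi_\omega$ by $o(1)$ in $L^1$. Mutual information is lower semicontinuous under weak convergence and decreases under processing. Hence $\mathsf H(p)\le\mathsf I(\xi;\xi)\le\delta$.

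Next, $J\sim mG(r)$, and by concavity
\begin{equation}\label{Gratio}
G(rz)\ge zG(r)\ \text{ for }0\le z\le1,\qquad|G(rz)|\le\max\{1,|z|\}\,G(r)\ \text{ for all }z.
\end{equation}
Together with \eqref{ui}, this gives $\varpi\ge2p-1$.

Finally, $\E[\xi_\omega|Y]=(W_u+(1-u)a(Y))\cdot\omega/r$, and $W_u\cdot\omega/r\to0$ in $L^1$. Thus $\E[(1-\xi_\omega)\chi_{A_\omega}]\to0$, and \eqref{ui} gives the last claim in \eqref{atoms}.

\emph{Step 5: conclusion.} By \eqref{coll} there are points $z$ with $\pi(z)\ge e^{-\delta}-o(1)$. Take $\omega=z/|z|$. By \eqref{delta} and \eqref{atoms}, we have $p\ge e^{-\delta}\ge1/2$ and
\[
\mathsf H(p)\le\delta\le(1-\varpi)\log2\le2(1-p)\log2 .
\]
Since $\mathsf H$ is strictly concave, $p=1$ or $p=1/2$.

If $p=1$, then $|b(E)|/I\to1$, so $\Lambda\to\infty$ by \eqref{eps}. Proposition \ref{integrated} gives $D_s(E)\ge c\Lambda\kappa(J-\Pi(E))$. This contradicts \eqref{bad}, because $\Pi(E)<J$.

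Hence $p=1/2$, $\delta=\log2$ and $\varpi=0$. By \eqref{atoms}, every sequence of unit vectors $\omega'$ now satisfies $\Q(A_{\omega'})\le1/2+o(1)$. In particular $\sup\pi\le1/2+o(1)$, and \eqref{coll} forces $\pi(a(Y))\to1/2$ in probability. Moreover $\Q(|a(Y)-z|\le2\eta r)\le1/2+o(1)$. So there are points $z'$ with $|z'-z|>2\eta r$ and $\pi(z')\to1/2$. Put $\omega'=z'/|z'|$.

The events $\{|a(Y)-z|\le\eta r\}$ and $\{|a(Y)-z'|\le\eta r\}$ are disjoint, and their probabilities tend to $1/2$. On the first $\xi_\omega\to1$, and on the second $\xi_{\omega'}\to1$. Suppose that $|\omega+\omega'|\to\theta>0$, and let $\omega''=(\omega+\omega')/|\omega+\omega'|$. By \eqref{rigid}, $\xi_{\omega''}\to\theta/2$ in probability. Then \eqref{Gratio} gives $\varpi\ge\theta/2$, a contradiction. So $\omega+\omega'\to0$, and by \eqref{rigid} $\xi_\omega\to-1$ on the second event.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

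\begin{proof}[Proof of part (i)]
The upper bound follows from Lemma \ref{excess}. The lower bound follows from the same lemma and Proposition \ref{integrated}, since $\Lambda\ge1$.

As $G$ is odd, $\Pi(S)=0$ and $\cE_s(S)=P_s(S)\ge J$. By Lemma \ref{size}, $D_s(S)\le CsR^{-2}\cE_s(S)$, so the lower bound has the optimal order. Finally, $\cE_s-D_s\le J$, while finely laminated sets of measure $m$ have arbitrarily large finite perimeter. So the constant $1$ is optimal.
\end{proof}

\begin{corollary}\label{cor}
If $\gamma(E)=m\le1/2$, then $\displaystyle D_s(E)\ge\frac{c\,s\,P_s(H)}{\log^2(1/m)}\,\mathcal A_\gamma(E)^2$.
\end{corollary}
\begin{proof}
Lemma \ref{symdiff} gives $d_R\ge cm\mathcal A_\gamma(E)^2/R$. Apply Proposition \ref{integrated} and Lemma \ref{size}.
\end{proof}

\begin{proof}[Proof of part (ii)]
Halfspaces and the sets $S$ give equality, and the asymptotic value of the constant comes from Lemma \ref{size}. It remains to show that, in any sequence as in \eqref{bad}, the set $E$ is of the form $S$ along a subsequence. We write $A\prec A'$ when $A\le CR^CA'$.

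\emph{Step 1: cutting $E$ in two.} Let $\Psi(x)=\max\{-2R,\min\{x,2R\}\}$. For a set $A$ with $\gamma(A)\sim m/2$, put $H_A=H_{\omega,\gamma(A)}$ and
\[
d(A,\omega)=\int(\chi_{H_A}-\chi_A)\Psi(x\cdot\omega)\,d\gamma=\int_{A\triangle H_A}\big|\Psi(x\cdot\omega)-r(\gamma(A))\big|\,d\gamma .
\]
For large $n$ we have $d_1(A,\omega)\le d(A,\omega)\le Cd_R(A,\omega)$.

Choose coordinates so that $e_1$ maximizes $\omega\mapsto\int_E|\Psi(x\cdot\omega)|\,d\gamma$. If $\omega$ is given by Proposition \ref{two}, then \eqref{rigid} shows that $|e_1\cdot\omega|\to1$. So the conclusion of that proposition holds for $e_1$ as well.

Let $\Sigma=E\cap\{|x_1|\le r/2\}$. For $|\zeta|<r/8$ let $E_\pm=E\cap\{\pm(x_1-\zeta)>0\}$ and $\Sigma_\pm=\Sigma\cap E_\pm$. The average of $\cL(\Sigma_+,\Sigma_-)$ over $\zeta$ is at most
\[
\frac4r\int_0^1\E\big[\chi_\Sigma(X)\chi_\Sigma(X_t)\,|(X-X_t)\cdot e_1|\big]\,d\nu ,
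\]
where $(X,X_t)$ is again the Gaussian pair. By hypercontractivity,
\[
\mathbb P(X\in\Sigma,\ X_t\in\Sigma)\le\gamma(\Sigma)^{1+\tau^2}\le\gamma(\Sigma)e^{-ctR^2}.
\]
Also $\E[\chi_\Sigma(X)|(X-X_t)\cdot e_1|^2]\le\gamma(\Sigma)(t^2r^2+2t)$. By the Cauchy--Schwarz inequality, we can fix $\zeta$ so that
\begin{equation}\label{cut}
\cL(\Sigma_+,\Sigma_-)\le C\gamma(\Sigma)\int_0^1e^{-ctR^2}\big(t+\sqrt t/R\big)\,d\nu\le CR^{s-2}\gamma(\Sigma).
\end{equation}

Let $m_\pm=\gamma(E_\pm)\sim m/2$ and $r_\pm=r(m_\pm)\ge r$. After a reflection we may assume $m_+\ge m_-$. Let $\omega_\pm$ be the directions of the barycenters of $E_\pm$. Since $\pm b(E_\pm)\cdot e_1\sim I(m_\pm)$, we have $\omega_\pm\mp e_1\to0$. For the same reason, the numbers $\Lambda$ of \eqref{eps} associated with $E_\pm$ tend to infinity. Put
\begin{gather*}
\mathcal G=D^1(E_+)+D^1(E_-)+\kappa\Pi(E),\qquad d_\pm=d(E_\pm,\omega_\pm),\\
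B=d(E_+,e_1)+d(E_-,-e_1),\qquad\theta=|\omega_++\omega_-|\to0 .
\end{gather*}
We shall prove that
\begin{equation}\label{goal}
P_s(E)-P_s(S)+\kappa\Pi(E)\ge(1-o(1))\,\mathcal G .
\end{equation}

\emph{Step 2: what $\mathcal G$ controls.} We claim that
\begin{equation}\label{control}
R^{s-2}(m_+-m_-)\le C\mathcal G,\qquad B\prec\mathcal G,\qquad R^{s-2}\gamma(\Sigma)=o(\mathcal G).
\end{equation}
Recall that $\kappa\asymp s/R^2$. Proposition \ref{integrated} gives
\begin{equation}\label{gain}
R^{s-3}(d_++d_-)+\kappa\,\beta(E_+,\omega_+)=o(\mathcal G).
\end{equation}
Testing $\Pi(E)$ with $\omega_+$, we get $\Pi(E)\ge J(m_+)-\beta(E_+,\omega_+)-J(m_-)$. On $(0,m]$ we have $J'\ge G(r)\ge cR^s/s$. This proves the first claim.

If $\theta>0$, test $\Pi(E)$ with $\omega=(\omega_++\omega_-)/\theta$, which satisfies $\omega\cdot\omega_\pm=\theta/2$. We have $0<G'\le C/s$ on $\R$, and $G'\ge c/s$ on $[-2,2]$. Under $\gamma$ we can write $x\cdot\omega=\frac\theta2\,x\cdot\omega_\pm+Z$, where $Z$ is an independent centered Gaussian variable of variance at most $1$. Hence the integral of $G(x\cdot\omega)$ over $H_{\omega_\pm,m_\pm}$ is at least $cm\theta/s$. By Lemma \ref{symdiff},
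\[
s\,\Pi(E)\ge cm\theta-CR^2\sqrt{m(d_++d_-)} .
\]
So $m\theta\prec\mathcal G+\sqrt{m\mathcal G}$. As $\theta\le1$, it follows that $m\theta^2\prec\mathcal G$.

Next we bound $B$. Note that $B\ge r\gamma(\Sigma)/2$, and that
\[
\int_E|\Psi(x_1)|\,d\gamma\le\int_{E_+}\Psi(x_1)\,d\gamma+\int_{E_-}\Psi(-x_1)\,d\gamma+\frac r4\gamma(\Sigma).
\]
By the choice of $e_1$, the left-hand side is at least $\int_{E_+}\Psi(x\cdot\omega_+)\,d\gamma+\int_{E_-}\Psi(-x\cdot\omega_+)\,d\gamma$. Therefore $B\le2d_++2d(E_-,-\omega_+)$.

The set $E_-\triangle H_{-\omega_+,m_-}$ is contained in the union of $E_-\triangle H_{\omega_-,m_-}$ and $H_{\omega_-,m_-}\triangle H_{-\omega_+,m_-}$. Use Lemma \ref{symdiff} on the first set and the formula for $d_\infty$ on the second. We obtain
\[
d(E_-,-\omega_+)\le d_-+CR^2\theta\sqrt{md_-}+I(m_-)\theta^2/2\prec\mathcal G .
\]
This proves the second claim.

For the third claim, the part of $\Sigma_+$ where $x\cdot\omega_+\le3r/4$ has measure at most $4d_+/r$. On the rest of $\Sigma_+$ we have $x\cdot(\omega_+-e_1)>r/4$. Put $\vartheta=|\omega_+-e_1|\to0$. The rest is empty if $\vartheta=0$, and otherwise has measure at most $e^{-r^2/(32\vartheta^2)}\le m^2\vartheta^2$. Now $\gamma(H_{\omega_+,m_+}\setminus H_{e_1,m_+})=F_\tau(m_+)$, where $\rho=\omega_+\cdot e_1$ and hence $\tau\ge\vartheta/2$. By Lemmas \ref{F}(d) and \ref{symdiff},
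\[
m^2\vartheta^2\le C\gamma(H_{\omega_+,m_+}\triangle H_{e_1,m_+})^2\le CI(d_++B)\prec m\,\mathcal G .
\]
The same argument applies to $\Sigma_-$. With \eqref{gain}, this completes the proof of \eqref{control}.

\emph{Step 3: times $t<1$.} From now on $S=S_+\cup S_-$, with $S_\pm=H_{\pm e_1,m/2}$. Let $H_\pm=H_{\pm e_1,m_\pm}$ and $v_\pm=\chi_{E_\pm}-\chi_{H_\pm}$. Each $v_\pm$ has mean zero and is supported in $\{\pm x_1>-r/8\}$, and
\[
\int|v_\pm|\min\{1,|x_1\mp r_\pm|\}\,d\gamma\le B .
\]
By \eqref{U}, we therefore have
\[
|\cL(v_+,H_-)|+|\cL(H_+,v_-)|\le e^{-cR^2}B,\qquad|\cL(H_+,H_-)-\cL(S_+,S_-)|\le e^{-cR^2}(m_+-m_-).
\]

Write $|v_\pm|=\chi_{\Sigma_\pm}+w_\pm$, where $w_\pm$ is supported in $\{\pm x_1>r/2\}$. Let $t\le1$, $x>r/2$ and $y\le r/8$. Then \eqref{mehler} gives $k_\rho(x,y)\le Cte^{r^2/128}$. Indeed, $\rho x-y\ge r/20$ when $y\ge0$, and $k_\rho(x,y)\le k_\rho(x,0)$ when $y\le0$. In the variable $x'$ the operator $T_\rho$ is a contraction of $L^2$. So Lemma \ref{fibre}, with $A=e^{-r^2/8}$ and with $A=1$, gives
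\[
\cL(w_+,|v_-|)\le Ce^{r^2/128}\,\|\overline{w_+}\|_2\,\big\|\overline{|v_-|}\big\|_2\le Ce^{r^2/128-r^2/16}B .
\]
The same bound holds for $\cL(|v_+|,w_-)$. Together with \eqref{cut}, these estimates yield
\[
|\cL(E_+,E_-)-\cL(S_+,S_-)|\le CR^{s-2}\gamma(\Sigma)+e^{-cR^2}(B+m_+-m_-).
\]
In particular $\mathcal G<\infty$, by \eqref{split}. The right-hand side is $o(\mathcal G)$ by \eqref{control}.

By Lemma \ref{F}(c), \eqref{control} and $m_+-m_-=o(m)$,
\[
2J^1(m/2)-J^1(m_+)-J^1(m_-)\le C\sigma(m_+-m_-)^2/m^2=o(\mathcal G).
\]
Applying \eqref{split} to $E$ and to $S$, we conclude that
\begin{equation}\label{short}
P^1(E)-P^1(S)\ge D^1(E_+)+D^1(E_-)-o(\mathcal G).
\end{equation}

\emph{Step 4: times $t\ge1$.} Let $v=\chi_E-\chi_S$. Since $T_\rho\chi_S$ is an increasing function of $|x_1|$ and $v$ has mean zero, we have $\langle v,T_\rho\chi_S\rangle\le0$. Hence
\[
\cN_t(E)-\cN_t(S)=-2\langle v,T_\rho\chi_S\rangle-\langle v,T_\rho v\rangle\ge-e^{1-t}[v]^2,\qquad [f]^2:=\langle f,T_{1/e}f\rangle .
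\]
We decompose $v=v_++v_-+(\chi_{H_+\cup H_-}-\chi_S)$, and we split $v_\pm$ according to whether $|x_1\mp r_\pm|\le1$ or not.

If $|f|\le1$ and $\|f\|_1\le2m$, hypercontractivity gives $[f]^2\le\|f\|_1^{7/5}\le e^{-cR^2}\|f\|_1$. This applies to $\chi_{H_+\cup H_-}-\chi_S$, whose $L^1$ norm is $m_+-m_-$. It also applies to the parts of $v_\pm$ in $\{|x_1\mp r_\pm|>1\}$, whose $L^1$ norms are at most $B$.

For the two remaining parts, note that $k_{1/e}(x,y)\le Ce^{(x^2+y^2)/(2+2e)}\le e^{0.3r^2}$ on the relevant intervals. Lemma \ref{fibre} applies there with $A=e^{-0.4r^2}$, and gives $[f]^2\le9e^{-0.1r^2}B$. Altogether,
\[
[v]^2\le e^{-cR^2}(B+m_+-m_-)=o(\mathcal G).
\]
Since $\int_1^\infty e^{1-t}\,d\nu\le1$, this estimate and \eqref{short} prove \eqref{goal}.

By \eqref{bad} and \eqref{goal}, $\mathcal G=0$ for large $n$. Then \eqref{control} gives $m_+=m_-$ and $B=0$, that is, $E=S$.
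\end{proof}

\section{Further remarks and open problems}\label{sec:rem}

Inequalities \eqref{main1} and \eqref{main2} hold in an abstract Wiener space, the second one for $m<m_0$. There $\omega$ ranges over the unit sphere of the Cameron--Martin space, and the minimum in $\cE_s$ is an infimum. To see this, note that both lower bounds have the form $P_s(E)+k\,\Pi(E)\ge(1+k)J(m)$, with $k\ge0$ continuous in $m$. Let $f_n$ be the conditional expectation of $\chi_E$ given the first $n$ coordinates. Jensen's inequality gives $\E|f_n(X)-f_n(X_t)|\le2\cN_t(E)$, and so
\[
\int_0^1P_s(\{f_n>z\})\,dz\le P_s(E).
\]
For fixed $\eta\in(0,1/2)$, some level set $E_n=\{f_n>z_n\}$ with $\eta<z_n<1-\eta$ satisfies $P_s(E_n)\le P_s(E)/(1-2\eta)$. Moreover $\gamma(E_n\triangle E)\to0$, and $\Pi(E_n)\le\Pi(E)+\|G\|_2\,\gamma(E_n\triangle E)^{1/2}$. Now let $n\to\infty$ and then $\eta\to0$.

Inequality \eqref{main2} is false for some volumes. In the plane, the centered disc of measure $1/2$ has smaller Gaussian perimeter than $S$; see \cite[Section 1]{BJ}. For these two smooth sets, $\cN_t/\sqrt t$ converges as $t\to0$ to a fixed multiple of the Gaussian perimeter \cite{Le}. So the disc also has smaller $P_s$ when $s$ is close to $1$. It is symmetric, hence $\cE_s=P_s$, and it violates \eqref{main2}.

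We have not determined the best constant for $m>m_0$, and our threshold $m_0$ is not explicit. For symmetric sets the ratio $D_s/\cE_s$ equals $1-J/P_s$. The problem is therefore tied to the symmetric Gaussian isoperimetric problem, for which we refer to \cite{Mi}. We also do not claim that the power of the logarithm in Corollary \ref{cor} is optimal. The optimality statements of this paper concern the excess.

\end{document}
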